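\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\inv}{^{-1}}
\newtheorem{pkt}{}[section]
\newcommand{\bpk}{\begin{pkt}\rm }
\newcommand{\epk}{\end{pkt}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Square classes in weakly small and quasiminimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

\bpk {\bf Motivation and background.}
A.Macintyre \cite{Mac} proved that an infinite $\omega$-stable field is algebraically closed. We are concerned with how much of this theorem survives when a restriction is imposed only on the definable subsets of the field itself, and not on those of its cartesian powers.

An infinite structure is {\em minimal} if each of its definable subsets is finite or cofinite. There are two well-known weakenings of this notion. A structure is {\em weakly small} if there are only countably many $1$-types over each of its finite subsets. An uncountable structure is {\em quasiminimal} if each of its definable subsets is countable or has countable complement. The latter is the notion on which B.Zilber's categoricity theory for pseudo-exponentiation \cite{Z} is built.

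For each of them the analogue of Macintyre's theorem is an open problem:

(i) is every infinite weakly small field algebraically closed? (see \cite{Mil})

(ii) is every quasiminimal field algebraically closed? (see \cite{PT}, \cite{GK})

A minimal field is weakly small in the language of rings, so (i) contains Podewski's conjecture \cite{Pod} that minimal fields are algebraically closed.
\epk

\bpk
F.Wagner proved that infinite {\em small} fields, those with countably many $n$-types for every $n,$ are algebraically closed \cite{W1}. He also proved Podewski's conjecture in positive characteristic \cite{W2}. C.Milliet \cite{Mil} answered (i) in characteristic $2.$ The answer to (ii) is positive when the generic type is symmetric, see \cite{PT} and \cite{GK}.

The result closest to ours is due to G.Conant, J.Freitag, C.Terry and J.Ye \cite{CFTY}. They prove Podewski's conjecture for {\em bounded} fields, that is for fields with finitely many extensions of each degree.

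The difficulty common to (i) and (ii) is that the hypothesis says nothing directly about a finite extension of the field $K,$ which lives on a power $K^n.$ It is easy to see that $K$ has no abelian extensions, but the classical argument needs this for all finite extensions of $K$ as well.
\epk

\bpk {\bf The result.} By the {\em square classes} of a field $F$ we mean the elements of $F^\times/F^{\times 2}.$

\medskip

{\bf Main Theorem.} {\em Let $K$ be a field and let $N\neq K$ be a finite Galois extension of $K.$

(a) If $K$ is weakly small of characteristic $0,$ then $N$ has infinitely many square classes.

(b) If $K$ is quasiminimal of characteristic different from $2,$ then $N$ has uncountably many square classes.

In particular, a bounded weakly small field of characteristic $0$ is algebraically closed, and so is a quasiminimal field of characteristic different from $2$ which has only countably many finite extensions.}

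\medskip

This falls short of a full answer to (i) or (ii). It settles them for the two classes of fields just named. Part (a) extends the theorem of \cite{CFTY} in two directions: from minimal to weakly small fields, and from boundedness to a condition on the quadratic extensions of a single Galois extension. Part (b) allows infinitely many extensions of each degree.
\epk

\bpk {\bf The method.} Let $E$ be a finite extension of $K$ with few square classes and let $\gamma\in E.$ For generic $t\in K$ the element $t-\gamma$ lies in a fixed square class $\tau(\gamma).$ Generic types are invariant under M\"obius transformations, and this gives transformation rules for $\tau.$ Comparing them with the substitution $t\mapsto t^2,$ we find that every non-square $\alpha$ of $E$ is {\em rigid}: $1+\alpha$ is a square or $\alpha$ times a square. We show that $E$ then has at most two square classes, which is impossible for the fixed field of a Sylow $2$-subgroup of $\Gal(N/K).$

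The calculus of rigid elements in \ref{rigid} is adapted from R.Ware \cite{Ware} and J.Arason, R.Elman and B.Jacob \cite{AEJ}, who use it to construct valuations. The use of the Cantor--Bendixson rank in \ref{ws} follows \cite{W1} and \cite{Mil}. Apart from standard algebra, the only result we quote without proof is the theorem of W.Feit and J.Thompson \cite{FT}: {\em every finite group of odd order is solvable.}
\epk

\section{Square classes.}

All fields in this section have characteristic different from $2.$ We write $\Sq(F)=F^\times/F^{\times 2},$ and $[x]$ for the class of $x\in F^\times.$ Recall that the kernel of $\Sq(F)\to \Sq(F(\sqrt{\gamma}))$ is $\{ 1,[\gamma]\}.$

\bpk \label{updown} {\bf Lemma.} {\em (i) If $F'/F$ is finite Galois and $\Sq(F')$ is finite (countable), then so is $\Sq(F).$

(ii) If $F'/F$ is quadratic and $\Sq(F)$ is finite (countable), then so is $\Sq(F').$}

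{\bf Proof.} (i) The non-trivial elements of the kernel of $\Sq(F)\to\Sq(F')$ correspond to the quadratic subextensions of $F'/F,$ so the kernel is finite.

(ii) Consider the norm map $\mathrm{Nm}:\Sq(F')\to \Sq(F).$ If $\mathrm{Nm}(x)=c^2$ with $c\in F^\times,$ then $x/c$ has norm $1.$ By Hilbert's Theorem 90,
$$x/c=y/\bar{y}=y^2/\mathrm{Nm}(y)\ \mbox{ for some }y\in F'.$$
Hence the kernel of the norm map lies in the image of $\Sq(F).$ $\Box$
\epk

\bpk \label{sylow} {\bf Lemma.} {\em Suppose $K$ has no proper abelian extension. Let $N\neq K$ be a finite Galois extension of $K$ and let $E$ be the fixed field of a Sylow $2$-subgroup $P$ of $G=\Gal(N/K).$ Then $|\Sq(E)|\ge 4.$}

{\bf Proof.} The group $G$ is non-trivial and has no non-trivial abelian quotient, so it is not solvable. By the Feit--Thompson theorem, $P\neq 1.$

Suppose $P$ is cyclic. A generator of $P$ acts on $G$ by left multiplication as a product of an odd number of cycles of even length. The sign of the regular representation is then a surjection $G\to\{\pm1\},$ a contradiction.

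So $P$ is a non-cyclic $2$-group, and therefore has a quotient $(\mathbb{Z}/2\mathbb{Z})^2.$ Thus $E$ has a biquadratic extension. $\Box$
\epk

\bpk \label{defR} {\bf Definition.} Let $E/K$ be a finite extension and $T=E^{\times2}.$ We say that $E$ is {\bf rigid over} $K$ if $K^\times\subseteq T$ and, for every $\alpha\in E^\times\setminus T,$
\be\label{R} 1+K^\times\alpha\subseteq T\ \ \mbox{ or }\ \ 1+K^\times\alpha\subseteq \alpha T.\ee
\epk

\bpk \label{rigid} {\bf Proposition.} {\em If $E$ is rigid over $K,$ then $|\Sq(E)|\le 2.$}

{\bf Proof.} Note that $-1\in T.$ Since $s+\alpha s'=s(1+\alpha s'/s),$ condition (\ref{R}) gives
\be\label{TT} T+\alpha T\subseteq T\cup \alpha T\ \ \mbox{ for every }\alpha\in E^\times\setminus T.\ee
Set
$$S=\{ \alpha\in E^\times\setminus T:\ 1+\alpha\in T\}.$$
By (\ref{R}) we have $K^\times S=S;$ in particular $-S=S.$ If a non-square $\alpha$ is not in $S,$ then $1+\alpha\in\alpha T$ and so $\alpha\inv\in S.$ Thus $S$ meets every non-trivial square class.

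\medskip

Claim 1. If $a,b\in S$ and $[a]\neq [b],$ then $ab\in S.$

Proof. We have
$$1-ab=(1+a)-a(1+b)=(1+b)-b(1+a).$$
By (\ref{TT}) this element lies in $(T\cup aT)\cap(T\cup bT)=T.$ As $-ab\notin T,$ we get $-ab\in S,$ and so $ab\in S.$ Claim 1 is proved.

\medskip

Suppose now that $|\Sq(E)|>2.$ Pick $y_1,y_2\in S$ with $[y_1]\neq[y_2]$ and let $x=y_1y_2.$ By Claim 1, $x\in S.$ Set
$$S'=\{ w\in S:\ [w]\neq [x]\},\ \ \ \ R=\{ u\in E:\ uS'\subseteq S'\}.$$
The set $S'$ contains $y_1$ and $y_2$ and does not contain $0,$ so $0\notin R.$ The set $R$ is closed under multiplication and contains $K^\times.$ It also contains $x$: for $w\in S'$ we have $xw\in S$ by Claim 1, and $[xw]\neq[x].$

\medskip

Claim 2. If $u\in R,$ then $1-xu\in R.$

Proof. The elements $y_1u$ and $y_2u$ lie in $S,$ and
$$1-xu=(1+y_1)-y_1(1+y_2u)=(1+y_2)-y_2(1+y_1u).$$
By (\ref{TT}),
$$1-xu\in (T\cup y_1T)\cap(T\cup y_2T)=T.$$

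Let $w\in S'$ and put $w'=w/(1+w).$ Then $[w']=[w]$ and $1-w'=(1+w)\inv\in T.$ Hence $-w'\in S,$ and so $w'\in S'.$ Since $-xu\in R,$ it follows that $-xuw'\in S,$ that is $1-xuw'\in T.$ Therefore
$$1+(1-xu)w=(1+w)(1-xuw')\in T.$$
The element $(1-xu)w$ has class $[w],$ so it belongs to $S'.$ Claim 2 is proved.

\medskip

We deduce, by induction on the degree, that $F(x)\in R$ for every non-zero polynomial $F\in K[X].$ This is clear for constants. A non-constant $F$ can be written as $X\cdot H$ or as $c\,(1-X\cdot H),$ where $c\in K^\times$ and $H\in K[X]$ is non-zero of smaller degree. In the first case we use $x\in R,$ and in the second Claim 2.

Since $0\notin R,$ the element $x$ is transcendental over $K.$ This contradicts the finiteness of $E/K.$ $\Box$
\epk

\section{Generic types.}

\bpk \label{types} {\bf The action of rational functions.} From now on $K$ is an infinite field. Weak smallness and quasiminimality both pass to reducts, so we work in the language of rings.

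Let $k$ be a subfield of $K.$ A {\em type over $k$} is an ultrafilter of the Boolean algebra of $k$-definable subsets of $K.$ Let $\mathcal{S}(k)$ be the compact space of types over $k$ which contain no finite set. It is non-empty because $K$ is infinite.

We regard a non-constant $f\in k(t)$ as a map $K\to K,$ giving it the value $0$ at its poles. This map has finite fibres, and so it induces a continuous map
$$f_*:\mathcal{S}(k)\to\mathcal{S}(k),\ \ \ \ f_*p=\{ X:\ f\inv(X)\in p\}.$$
As finite sets are negligible, $(f\circ g)_*=f_*\circ g_*.$ In particular $\PSL_2(k)$ acts on $\mathcal{S}(k).$ This group contains the transformations
$$t\mapsto t+b\ \ (b\in k),\ \ \ \ t\mapsto a^2t\ \ (a\in k^\times),\ \ \ \ t\mapsto -1/t.$$

Call $p\in\mathcal{S}(k)$ {\bf generic} if $f_*p$ is fixed by $\PSL_2(k)$ for every non-constant $f\in k(t),$ including $f=t.$
\epk

\bpk \label{qm} {\bf Lemma.} {\em If $K$ is quasiminimal, then the definable sets with countable complement form a generic type over $K.$}

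{\bf Proof.} By quasiminimality these sets form a type $p\in\mathcal{S}(K).$ The preimage of a countable set under a map with finite fibres is countable. Hence $f_*p=p$ for every non-constant $f\in K(t).$ $\Box$
\epk

\bpk \label{ws} {\bf Lemma.} {\em If $K$ is weakly small of characteristic $0,$ then there is a generic type over every finitely generated subfield $k$ of $K.$}

{\bf Proof.} A set is $k$-definable if and only if it is definable over a given finite set of generators of $k.$ So $\mathcal{S}=\mathcal{S}(k)$ is a non-empty countable compact Hausdorff space. Let $\mathcal{S}^{(\beta)}$ denote its Cantor--Bendixson derivatives. There is a last non-empty one, say $\mathcal{P},$ and it is finite.

Let $f\in k(t)$ be non-constant. We first check that $f_*$ has finite fibres. Suppose that distinct types $p_1,\ldots,p_m$ have the same image $q,$ and choose pairwise disjoint sets $X_i\in p_i.$ Each $f(X_i)$ belongs to $q,$ so $\bigcap_i f(X_i)$ is infinite. A non-zero point of this intersection has at least $m$ preimages under $f,$ whence $m\le\deg f.$

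Next we show by induction that $f_*\mathcal{S}^{(\beta)}\subseteq\mathcal{S}^{(\beta)}.$ The limit step is clear. Let $p\in \mathcal{S}^{(\beta+1)}$ and let $U$ be a neighbourhood of $f_*p.$ The preimage of $U$ contains infinitely many points of $\mathcal{S}^{(\beta)}.$ Their images lie in $U\cap\mathcal{S}^{(\beta)}$ and are infinite in number, since the fibres of $f_*$ are finite. So $f_*p\in\mathcal{S}^{(\beta+1)}.$

Thus $f_*\mathcal{P}\subseteq\mathcal{P}$ for every $f.$ In particular $\PSL_2(k)$ acts on the finite set $\mathcal{P}.$ As $k$ is infinite, this group is infinite and simple, so the action is trivial. Every element of $\mathcal{P}$ is therefore generic. $\Box$
\epk

The following is well known in substance. We include the short proof.

\bpk \label{div} {\bf Lemma.} {\em Let $K$ be quasiminimal, or weakly small of characteristic $0.$ Then $K^\times$ is divisible, $K$ is perfect, and $K$ has no proper abelian extension.}

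{\bf Proof.} Let $a\in K^\times$ and $m\ge1.$ By \ref{qm} or \ref{ws} there is a generic type $p$ over a subfield containing $a.$

The image of $p$ under $t\mapsto t^{2m}$ contains the group $X=K^{\times 2m}$ and is fixed by $t\mapsto -1/t$ and by $t\mapsto a^2t.$ So there is $t\in X$ such that $-1/t\in X$ and $a^2t\in X.$ Hence $-1\in X$ and $a^2\in X.$ Writing $a^2=c^{2m},$ we get $a=\pm c^m,$ which is an $m$-th power. Thus $K^\times$ is divisible, and in particular $K$ is perfect.

If $K$ has characteristic $\ell>0,$ the image of $p$ under $t\mapsto t^\ell-t$ contains the additive group $\{ t^\ell-t:\ t\in K\}$ and is fixed by $t\mapsto t+a.$ So $a$ belongs to this group, and $K$ has no Artin--Schreier extension.

Suppose that $K$ has a cyclic extension of prime degree $\ell,$ with $\ell$ least. By the above, $\ell$ is not the characteristic. Adjoining the $\ell$-th roots of unity gives an abelian extension of degree less than $\ell,$ which is trivial by the choice of $\ell.$ By Kummer theory $K^\times$ is then not $\ell$-divisible, a contradiction. $\Box$
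\epk

\section{The square class of $t-\gamma.$}

\bpk \label{X} Let $F$ be a finite extension of $K,$ $\gamma\in F$ and $c\in\Sq(F).$ Set
$$X_F(\gamma,c)=\{ t\in K:\ t\neq\gamma\ \mbox{ and }\ [t-\gamma]=c\}.$$
Choosing a basis of $F$ over $K$ and a representative of $c,$ we see that this set is definable in $K$ with finitely many parameters. For fixed $F$ and $\gamma,$ the sets $X_F(\gamma,c)$ are pairwise disjoint and cover $K\setminus\{\gamma\}.$
\epk

\bpk \label{key} {\bf Proposition.} {\em Let $E$ be a finite extension of $K.$ Assume that either

(a) $K$ is weakly small of characteristic $0$ and $\Sq(E)$ is finite, or

(b) $K$ is quasiminimal of characteristic different from $2$ and $\Sq(E)$ is countable.

Then $E$ is rigid over $K.$}

{\bf Proof.} Let $T=E^{\times2}.$ By \ref{div}, $K^\times\subseteq T$ and $\sqrt{-1}\in K.$ Fix $\alpha\in E^\times\setminus T$ and $a\in K^\times.$ To prove (\ref{R}) it is enough to show that
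\be\label{goal} 1+\alpha\ \mbox{ and }\ 1+a\alpha\ \mbox{ are both in $T$ or both in $\alpha T.$}\ee

Let
$$\Gamma=\{\, \alpha,\ \ \alpha+1,\ \ \alpha+a\inv,\ \ -\alpha\inv,\ \ -\alpha\inv-1,\ \ -\alpha\inv-a\,\}.$$
Since $\alpha\notin K,$ these elements are non-zero. For $\gamma\in\Gamma$ put $E_\gamma=E(\sqrt{\gamma}).$ By \ref{updown}(ii), $\Sq(E_\gamma)$ is finite in case (a) and countable in case (b). Consider the sets
\be\label{sets} X_E(\gamma,c)\ \ (c\in\Sq(E)),\ \ \ \ X_{E_\gamma}(\pm\sqrt{\gamma},c)\ \ (c\in\Sq(E_\gamma)),\ \ \ \ \gamma\in\Gamma.\ee

In case (a) there are finitely many of them. Let $k$ be a finitely generated subfield of $K$ over which they are all definable and which contains $a$ and $\sqrt{-1}.$ Let $p$ be a generic type over $k,$ given by \ref{ws}. In case (b) let $k=K$ and let $p$ be the type of \ref{qm}. In both cases let $q$ be the image of $p$ under $t\mapsto t^2.$ The types $p$ and $q$ are fixed by $\PSL_2(k).$

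Each of the partitions in (\ref{sets}) has exactly one member in $p$ and exactly one member in $q.$ In case (a) this is because the partitions are finite. In case (b) we have $q=p,$ and $K$ is not a countable union of countable sets. So for $\gamma\in\Gamma$ we may define $\tau(\gamma)\in\Sq(E)$ by
$$X_E(\gamma,\tau(\gamma))\in q.$$

\medskip

Claim 1. If $b\in k$ and $\gamma,\gamma+b\in\Gamma,$ then $\tau(\gamma+b)=\tau(\gamma).$ Also $\tau(-\alpha\inv)=[\alpha]\,\tau(\alpha).$

Proof. The preimage of $X_E(\gamma+b,c)$ under $t\mapsto t+b$ is $X_E(\gamma,c),$ which gives the first statement. For $t\in K^\times$ we have
$$-\frac1t-\alpha=-\frac{\alpha}{t}\cdot\bigl(t-(-\alpha\inv)\bigr),$$
and $-1/t\in T.$ So the preimage of $X_E(\alpha,c)$ under $t\mapsto-1/t$ agrees, away from $0,$ with $X_E(-\alpha\inv,[\alpha]c).$ Claim 1 is proved.

\medskip

Claim 2. $\tau(\gamma)\in\{1,[\gamma]\}$ for every $\gamma\in\Gamma.$

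Proof. Let $c\in\Sq(E_\gamma)$ be the class with $X_{E_\gamma}(\sqrt{\gamma},c)\in p.$ As $\sqrt{-1}\in k,$ the map $t\mapsto-t$ belongs to $\PSL_2(k),$ and so $X_{E_\gamma}(-\sqrt{\gamma},c)\in p$ as well. By the definition of $q,$
$$\{ t\in K:\ t^2\in X_E(\gamma,\tau(\gamma))\}\in p.$$
Take $t$ in the intersection of these three sets. Then
$$t^2-\gamma=(t-\sqrt{\gamma})(t+\sqrt{\gamma})$$
has class $\tau(\gamma)$ in $\Sq(E)$ and class $c^2=1$ in $\Sq(E_\gamma).$ Hence $\tau(\gamma)$ lies in the kernel of $\Sq(E)\to\Sq(E_\gamma),$ which is $\{1,[\gamma]\}.$ Claim 2 is proved.

\medskip

By Claim 2 there are two possibilities for $\tau(\alpha).$

Suppose $\tau(\alpha)=[\alpha].$ For $b\in\{1,a\inv\},$ Claim 1 gives $\tau(\alpha+b)=[\alpha]\neq1,$ and then Claim 2 gives $[\alpha+b]=[\alpha].$ So $1+\alpha$ and $1+a\alpha=a(\alpha+a\inv)$ are both in $\alpha T.$

Suppose $\tau(\alpha)=1.$ For $b\in\{1,a\},$ Claim 1 gives
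$$\tau(-\alpha\inv-b)=\tau(-\alpha\inv)=[\alpha]\neq1,$$
and then Claim 2 gives $[-\alpha\inv-b]=[\alpha].$ Multiplying by $-\alpha,$ we find that $1+\alpha$ and $1+a\alpha$ are both in $T.$

This proves (\ref{goal}). $\Box$
\epk

\bpk \label{MThm} {\bf Theorem.} {\em Let $N\neq K$ be a finite Galois extension of $K.$ If $K$ is weakly small of characteristic $0,$ then $\Sq(N)$ is infinite. If $K$ is quasiminimal of characteristic different from $2,$ then $\Sq(N)$ is uncountable.}

{\bf Proof.} Suppose that $\Sq(N)$ is finite in the first case, or countable in the second. Let $E$ be the fixed field of a Sylow $2$-subgroup of $\Gal(N/K).$ By \ref{updown}(i), $\Sq(E)$ is also finite, respectively countable. By \ref{key}, $E$ is rigid over $K,$ and so $|\Sq(E)|\le2$ by \ref{rigid}.

On the other hand $K$ has no proper abelian extension by \ref{div}, and so $|\Sq(E)|\ge4$ by \ref{sylow}. This is a contradiction. $\Box$
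\epk

\bpk {\bf Corollary.} {\em A bounded weakly small field of characteristic $0$ is algebraically closed. A quasiminimal field of characteristic different from $2$ which has only countably many finite extensions in its algebraic closure is algebraically closed.}

{\bf Proof.} The field $K$ is perfect by \ref{div}. If it is not algebraically closed, it has a finite Galois extension $N\neq K.$ Distinct non-trivial square classes of $N$ give distinct quadratic extensions of $N,$ all of degree $2[N:K]$ over $K.$ By \ref{MThm} there are infinitely many of these in the weakly small case and uncountably many in the quasiminimal case. $\Box$

\medskip

This completes the proof of the Main Theorem.
\epk

\bpk {\bf Remark.} The bound on the number of square classes enters at one point only. In \ref{key} it ensures that $t-\gamma$ lies in a single square class for generic $t.$ A proof of this fact from weak smallness or quasiminimality alone would answer (i) in characteristic $0,$ respectively (ii) in characteristic different from $2.$ We do not have such a proof.
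\epk

\end{document}
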